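# Intermittent Fredholm Determinants on the Thrice-Punctured Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** To an analytic interval map with a neutral fixed point, Rugh attached a transfer operator $\mathcal M$ and a regularized determinant $d(\lambda)$. He showed that the eigenvalues of $\mathcal M$ can accumulate only at $0$ and $1$, and he continued $d$ across the cut $(0,1)$ into part of the unit disc. We prove that $d$ continues along every path in $\mathbb C-\{0,1\}$. For real inverse temperature, every branch of $d$ has a non-zero power-logarithmic leading term at $\lambda=1$. The eigenvalues then accumulate only at $0$, and $|\lambda_n|\le Ce^{-c\sqrt n}$. No lower bound on the inverse temperature is needed. The results cover maps which are analytic at the neutral point, as well as the Pomeau–Manneville and Liverani–Saussol–Vaienti maps with any exponent. Examples show that eigenvalues can accumulate at $1$ for non-real weights, and that analyticity in a single sector does not suffice for the continuation.

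## 1. Assumptions and results.

For a uniformly expanding analytic map, the periodic orbits define an entire function whose zeros give the eigenvalues of a transfer operator [Rue]. A neutral fixed point introduces a branch cut. One then wants to know where the determinant can be continued and how it behaves at the ends of the cut.

Following work on induced maps [PS], the basic result was obtained by Rugh [Ru]. Under a lower bound on the decay of the weight, he found a space on which the spectrum consists of $[0,1]$ and of eigenvalues which can accumulate only at $0$ and $1$. His determinant continues across $(0,1)$ onto two spiral regions lying over the unit disc. This leaves open whether eigenvalues do accumulate at $1$, and whether $d$ can be continued around that point.

Later work gave finer results for the Farey map, whose neutral branch is a Möbius transformation [Is, BGI, BI]. Continuation to a slit plane was proved for certain surface diffeomorphisms [BPS], and smaller domains were obtained for differentiable maps [BC]. We know of no answer to either question for a general neutral branch. We answer both here, and we also count the eigenvalues near $0$.

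The proof rests on several ideas from local dynamics. Horn maps are due to Écalle and Voronin [E, V]. Écalle proved that the Borel transform of the Fatou coordinate of a parabolic germ continues along all paths avoiding $2\pi i\mathbb Z$; see also [DS]. The same holds for an exponential sum over a single orbit [KMRR], and our Lemma 2.9 is a weighted variant of these results. Fatou coordinates of germs with power-logarithmic expansions are studied in [MRRZ, MR], and the quasi-analyticity principle we use is Ilyashenko's [Il]. Wormell [W] used Euler–Maclaurin summation in a Fatou coordinate to compute induced operators. Our main steps are to show that the singular part of the induced operator has finite rank on every sheet, and to bound it uniformly as $\lambda$ winds around $1$.

Let $\mathbb L$ be the Riemann surface of the logarithm, and put $\mathcal S[r,\theta]=\{x\in\mathbb L:|x|<r,\ |\arg x|<\theta\}$. A *standard domain* is a set
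$$\{x\in\mathbb L:\ |x|<\exp(-c\sqrt{1+|\arg x|})\},\qquad c>0 .$$
An *expansion* of a function at $0$ is a formal sum $\sum_\nu x^\nu P_\nu(\log x)$, with polynomials $P_\nu$, such that for every $A$ only finitely many terms have $\operatorname{Re}\nu\le A$ and these approximate the function to order $O(|x|^A)$.

Let $\Delta\subset\mathbb C-\{0\}$ be a simply connected domain containing some sector $\mathcal S[r,\theta]$, however narrow. Let $(\Xi,\mu)$ be a finite measure space. We assume:

**(i)** $f:\Delta\to\Delta$ and $g:\Delta\to\mathbb C$ are holomorphic, and $f_\omega,g_\omega$ $(\omega\in\Xi)$ are measurable families of holomorphic functions on $\Delta$.

**(ii)** The $f_\omega$ take their values in a compact set $K\subset\Delta$, and $\int\sup|g_\omega|\,d\mu<\infty$.

**(iii)** There are $p,a,\epsilon>0$ and $b\in\mathbb C$ with the following property. For every $\theta>0$, all these functions continue from the positive axis to some $\mathcal S[r,\theta]$. There (ii) still holds, and
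$$f(x)=x-ax^{1+p}+O(|x|^{1+p+\epsilon}),\qquad g(x)=1-bx^p+O(|x|^{p+\epsilon}).$$

Rugh requires (iii) for one $\theta>\pi/2p$ only. On the other hand, he assumes that $f$ is univalent, that $g\ne0$ on the invariant set, and that $\operatorname{Re}b>pa$. We need none of these three conditions. Set
$$\kappa=\frac b{pa},\qquad \mathcal M_0h=g\cdot h\circ f,\qquad \mathcal M_1h=\int_\Xi g_\omega\cdot h\circ f_\omega\,d\mu,\qquad \mathcal M=\mathcal M_0+\mathcal M_1 .$$

Adjoin to $\Xi$ a letter $0$ of mass one, with $f_0=f$ and $g_0=g$. For a word $\bar\omega=(\omega_1,\dots,\omega_m)\neq(0,\dots,0)$, the map $f_{\bar\omega}=f_{\omega_1}\circ\dots\circ f_{\omega_m}$ sends $\Delta$ into a compact subset. It therefore has a unique fixed point $x_{\bar\omega}$. Let $g_{\bar\omega}$ be the product of the weights along the corresponding periodic orbit. Rugh's determinant is
$$d(\lambda)=\exp\Big(-\sum_{m\ge1}\frac{d_m}{m\lambda^m}\Big),\qquad d_m=\int_{\bar\omega\ne(0,\dots,0)}\frac{g_{\bar\omega}}{1-f_{\bar\omega}'(x_{\bar\omega})}\,d\mu^m(\bar\omega).$$
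By the *principal sheet* we mean $\bar{\mathbb C}-[0,1]$ together with both edges of the open cut. Zeros and eigenvalues are counted with multiplicity.

**Theorem 1.1.** *Assume (i)–(iii), with any $b\in\mathbb C$.*

*(a) $\mathcal M$ acts boundedly on a Banach space $X$ of bounded analytic functions, with essential spectrum $[0,1]$. The function $d$ is holomorphic in $\bar{\mathbb C}-[0,1]$. The spectrum in this domain consists of eigenvalues, and they coincide with the zeros of $d$.*

*(b) $d$ continues analytically along every path in $\mathbb C-\{0,1\}$.*

*(c) On the principal sheet, $d$ has $O(\log^2(1/r))$ zeros with $r\le|\lambda|\le\frac12$.*

At the point $\lambda=1$ we need two further assumptions.

**(iv)** Condition (iii) holds with a single standard domain in place of the sectors, with uniform constants.

**(v)** There is an additive semigroup $\Lambda\subset[0,\infty)$, containing $0$ and $1$ and finite in each bounded interval, with the following property. The functions $x^{-1-p}(f(x)-x)$, $x^{-p}(g(x)-1)$ and $\mathcal M_1\psi$, for each $\psi$ holomorphic near $K$, have expansions with exponents in $p\Lambda$, valid in some sector around the positive axis.

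Continue $d$ along any path ending close to $1$ and put $\gamma=\log\lambda$. By Theorem 1.1(b) we obtain a holomorphic function on $\{\gamma\in\mathbb L:|\gamma|<2\pi\}$, which we call a *branch of $d$ at $1$*. The *principal branch* is reached along $(1,\infty)$.

**Theorem 1.2.** *Assume (i)–(v).*

*(a) Let $b$ be real. For every branch of $d$ at $1$ there are $c\ne0$, $\nu\in\mathbb R$ and an integer $k\ge0$ such that*
$$d=c\,\gamma^\nu(\log\gamma)^k(1+o(1))\qquad(\gamma\to0),\tag{1}$$
*uniformly for bounded $\arg\gamma$.*

*(b) Let $b$ be non-real. Then the principal branch either satisfies (1) with some $\nu\in\mathbb C$, or satisfies, with the same uniformity,*
$$d=\gamma^n\big(c_0+c_1\gamma^{i\operatorname{Im}\kappa}+o(1)\big),\qquad c_0c_1\neq0,\tag{2}$$
*where $n\ge0$ is an integer and $n+1-\operatorname{Re}\kappa\in\Lambda$.*

**Corollary 1.1.** *Assume (i)–(v). Suppose that $b$ is real, or that $\operatorname{Re}\kappa+\Lambda$ contains no integer. Then the eigenvalues of $\mathcal M$ outside $[0,1]$ can accumulate only at $0$. Ordered by decreasing modulus, they satisfy*
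$$|\lambda_n|\le Ce^{-c\sqrt n}\qquad\text{for some } C,c>0 .$$
*If the hypotheses of [Ru, Theorem 1.1] also hold, the same is true on Rugh's space for all eigenvalues other than $0$ and $1$, including those embedded in $(0,1)$.*

We do not know whether $\sqrt n$ can be replaced by $n$, as it can for uniformly expanding maps [BJ].

Rugh mapped the slit sphere conformally onto a disc in order to evaluate $d$ by a power series. Theorem 1.1 allows the modular function to be used instead. For this device in general, see [CD].

**Corollary 1.2.** *Assume (i)–(iii) and let*
$$z(q)=16q\prod_{n\ge1}\Big(\frac{1+q^{2n}}{1+q^{2n-1}}\Big)^8 .$$
*The Taylor series of $d(1/z(q))$ converges for $|q|<1$ and represents $d$ on all its sheets, including both edges of the cut. Its $m$-th coefficient depends only on $d_1,\dots,d_m$.*

The dynamical zeta function is $\zeta(z)=\exp\sum_m z^m\zeta_m/m$, where $\zeta_m=1+\int_{\bar\omega\ne(0,\dots,0)}g_{\bar\omega}\,d\mu^m$.

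**Corollary 1.3.** *Suppose that (i)–(iii) hold both for the weights $g_\omega$ and for the weights $g_\omega f'_\omega$. Then $\zeta$ continues meromorphically along every path in $\mathbb C-\{0,1\}$. If (iv) and (v) also hold for both and $b$ is real, every branch of $\zeta$ at $1$ has a leading term of the form (1).*

### 1.1. Interval maps.

Consider a map of $I=[0,1]$ with finitely many monotone branches, each onto $I$, and with inverse branches $f=f_0,f_1,\dots,f_N$. Let $f_1,\dots,f_N$ be real-analytic on $I$ with $0<|f'_\omega|<1$. Let $f$ be real-analytic on $(0,1]$ with $0<f'<1$, and suppose that near $0$
$$f(x)=x-x^{1+p}A(x^{p_1},\dots,x^{p_s}).$$
Here $p,p_i>0$ and $A$ is a convergent power series with $A(0)=a>0$. This form covers every neutral branch which is analytic at $0$. It also covers the inverses of $x+x^{1+p}$ and of $x(1+2^px^p)$, for every real $p>0$. Take the weights $g_\omega=|f'_\omega|^\beta$ with $\beta\in\mathbb C$, continued analytically.

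To construct $\Delta$, choose $x_2,\eta>0$ so small that $|f'(y)|\le f(x)/x$ for $0<x\le x_2$ and $|y-x|<\eta x$. This is possible because $1-f'(y)\sim a(1+p)y^p$, whereas $1-f(x)/x\sim ax^p$. Put $x_1=f(x_2)$, let $B_x$ be the disc with centre $x$ and radius $\eta\min(x,x_1)$, and set $\Delta=\bigcup_{0<x\le1}B_x$. For small $\eta$ we have $f(B_x)\subset B_{f(x)}$ for all $x$. For some $\vartheta<1$, the other branches map $\Delta$, and a disc around $0$, into the closed $\vartheta\eta x_1$-neighbourhood $K$ of $[x_1,1]$.

Since $|x^{p_i}|=|x|^{p_i}$ on $\mathbb L$, conditions (i)–(v) hold. Here $\kappa=\beta(1+p)/p$, and $\Lambda$ is generated by $1$, $1/p$ and the $p_i/p$. The Farey map also satisfies (i)–(v), with $\Delta=\{|x-1|<1\}$.

For these maps Theorem 1.1 thus holds for every complex $\beta$, and Theorem 1.2(a) and Corollary 1.1 hold for every real $\beta$. The range in [Ru] is $\operatorname{Re}\beta>p/(1+p)$.

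### 1.2. Two examples.

Take $\Delta=\{1/w:|\arg(w-\frac12)|<\frac{3\pi}4\}$, $f(x)=x/(1+x)$ and $g(x)=(1+x)^{-\kappa}$. Add a single constant map $f_1\equiv1$ with weight $g_1$. The operator in Lemma 2.4 below then has rank one, and
$$d(1/z)=1-\sum_{n\ge1}z^nn^{-\kappa}g_1(1/n).$$
Both of the following choices satisfy the hypotheses of [Ru, Theorem 1.1].

*Eigenvalues can accumulate at $1$ when $b$ is not real.* Let $\kappa=2+it$ with $t>0$ small, and let $g_1\equiv1/\zeta_R(\kappa)$, where $\zeta_R$ is the Riemann zeta function. Then (i)–(v) hold. The expansion of the polylogarithm [DLMF, 25.12.12] gives
$$d(e^\gamma)=-\frac{\gamma}{\zeta_R(\kappa)}\Big(\Gamma(-1-it)\gamma^{it}-\zeta_R(1+it)+O(\gamma)\Big).$$
The function $Q(u)=\zeta_R(1+u)/\Gamma(-1-u)$ is real-analytic at $0$ with $Q(0)=1$, so $|Q(it)|=1+O(t^2)$. Hence the solutions of $\gamma^{it}=Q(it)$ form a geometric sequence on a ray with $\arg\gamma=O(t)$. By Rouché's theorem in the variable $\log\gamma$, infinitely many eigenvalues tend to $1$. So alternative (2) does occur.

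*One sector does not suffice in (iii).* Let $h$ be bounded and holomorphic in $\operatorname{Re}t>0$, with the imaginary axis as natural boundary. Take $\kappa=2$ and $g_1(1/w)=w^2\int_0^\infty e^{-wt}t^2h(t)\,dt$, continued to $|\arg w|<\pi$ by turning the ray of integration. Then
$$d(1/z)=1-\int_0^\infty\frac{z\,t^2h(t)}{e^t-z}\,dt .$$
Crossing the cut adds $\pm2\pi i(\log z)^2h(\log z)$. On the second sheet the unit circle is therefore a natural boundary.

## 2. Proof of Theorems 1.1 and 1.2.

Let $\chi$ be a conformal map of $\Delta$ onto the unit disc. Choose $r_1<r_2<1$ such that $K\subset V=\{|\chi|<r_1\}$, and put $V'=\{|\chi|<r_2\}$. Let $\mathcal H$ be the Hardy space of $V$, with orthonormal basis $(\chi/r_1)^n$. For $\psi\in\mathcal H$, the function $\mathcal M_1\psi$ is holomorphic on $\Delta$ and on the sectors in (iii), and there it is bounded by $C\sup_K|\psi|$.

We write $e\otimes l$ for the operator $\psi\mapsto l(\psi)e$. Throughout, $z=1/\lambda=e^{-\gamma}$, and $C$ denotes constants which may change from line to line.

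### 2.1. Fatou coordinates and horn maps.

Use the coordinate $w=1/(pax^p)$ on $\mathbb L$, and let $F$ and $G$ represent $f$ and $g$. By (iii) and Cauchy's estimate there is a new $\epsilon\in(0,1)$ such that
$$F(w)=w+1+O(|w|^{-\epsilon}),\quad F'(w)=1+O(|w|^{-1-\epsilon}),\quad G(w)=1-\frac\kappa w+O(|w|^{-1-\epsilon}).\tag{3}$$
For $j\in\mathbb Z$ put
$$W_j=\{e^{ij\pi}(R_j+\xi):|\arg\xi|<7\pi/8\}\subset\mathbb L,\qquad w_j=3R_je^{ij\pi}.$$
We take $R_j$ so large that (3) holds for $|\arg w-j\pi|<2\pi$, $|w|>R_j/10$, and that the terms $O(|w|^{-\epsilon})$ in (3) and (4) are smaller than $1/10$ on $W_j$. The set $W_j$ contains all $w$ with $|w|\ge3R_j$ and $|\arg w-j\pi|\le3\pi/4$.

Under (iv) the constants do not depend on $j$. In that case we take $R_j=\exp(c_1\sqrt{1+|j|})$ with $c_1$ large.

**Lemma 2.1.** *There are holomorphic functions $v_j,E_j$ on $W_j$ such that $v_j\circ F=v_j+1$ and $G\cdot E_j\circ F=E_j$ wherever both sides are defined, and*
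$$v_j'=1+O(|w|^{-\epsilon}),\qquad E_j=w^\kappa(1+O(|w|^{-\epsilon})).\tag{4}$$

*Proof.* For even $j$, $F$ maps $W_j$ into itself. For odd $j$, the local inverse $F^{-1}(w)=w-1+O(|w|^{-\epsilon})$ does. Each step is within $1/10$ of $(-1)^j$, so the $n$-th iterate of $w$ has modulus at least $(|w|+n)/C$. If $\eta=O(|w|^{-1-\epsilon})$, the function
$$u=\sum_{n\ge0}\eta\circ F^n\quad(j\text{ even}),\qquad u=-\sum_{n\ge1}\eta\circ F^{-n}\quad(j\text{ odd})\tag{5}$$
is therefore $O(|w|^{-\epsilon})$, and it solves $u-u\circ F=\eta$.

For $\eta=\log G+\kappa\log(F(w)/w)$, put $E_j=w^\kappa e^u$. For $\eta=\log F'$, let $v_j$ be a primitive of $e^u$. Then $v_j\circ F-v_j$ has zero derivative and tends to $1$. ∎

Put $\rho_j=v_j'/E_j$. For $j'=j\pm1$, the sets $W_j$ and $W_{j'}$ share the far part of the ray $\arg w=(j+j')\pi/2$. We parametrize this *common ray* as $w_*+i\sigma s$, $s\ge0$, where $\sigma=\pm1$ and $|w_*|=3\max(R_j,R_{j'})$. The two neighbours of $j$ give opposite signs $\sigma$.

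**Lemma 2.2.** *The additive constants in the $v_j$ can be chosen so that $v_0(w_0)=w_0$ and the following holds on each common ray. The function*
$$\Phi_\gamma=e^{-\gamma(v_j-v_{j'})}\rho_j/\rho_{j'}$$
*is given for large $s$ by a series*
$$\Phi_\gamma=\sum_{k\ge0}c_k(\gamma)\,e^{2\pi i\sigma kv_{j'}},\qquad c_0=1,\tag{6}$$
*with entire coefficients, converging locally uniformly in $\gamma\in\mathbb C$. Moreover, with an absolute constant $C$,*
$$|v_j-v_{j'}|+|\Phi_\gamma-1|\le Ce^{-5s}\qquad(s\ge0,\ |\gamma|\le1).\tag{7}$$

*Proof.* Write $v=v_{j'}$. The cone $\mathcal C=\{w_*+\xi:|\arg(\xi/i\sigma)|<\pi/4\}$ lies in $W_j\cap W_{j'}$. Since $|v'-1|\le1/10$, the map $v$ is injective on $\mathcal C$. Its image contains
$$\mathcal C'=\{v(w_*)+\xi:|\arg(\xi/i\sigma)|<\pi/8\},$$
because for such $\xi$ the map $w\mapsto w-v(w)+v(w_*)+\xi$ is a contraction of the disc $|w-w_*-\xi|\le|\xi|/4$. Also, $v$ maps the open ray into $\mathcal C'$.

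Let $\Psi$ be holomorphic on $\mathcal C$, invariant under $F$ and of polynomial growth. Then $\Psi\circ v^{-1}$ has period $1$ on $\mathcal C'$. The horizontal sections of $\mathcal C'$ have length greater than $1$ when $\sigma\operatorname{Im}\xi>2$. Hence $\Psi\circ v^{-1}$ is a holomorphic function of $e^{2\pi i\sigma\xi}$ on the punctured disc of radius $e^{-4\pi}$. By the growth condition, the singularity at the centre is removable.

On the ray we have $\sigma\operatorname{Im}(v(w)-v(w_*))\ge0.9s$. So if $\Psi$ is bounded, the Schwarz lemma shows that it differs from its limit by at most $C\sup|\Psi|\,e^{-5s}$.

The functions $v_j'/v_{j'}'$ and $\rho_j/\rho_{j'}$ are invariant, are bounded by $2$ and tend to $1$. The function $v_j-v_{j'}$ is invariant and grows at most linearly, so it has a limit along the ray. Starting from $v_0$, choose the additive constants successively so that all these limits are $0$. This gives (6). The bounds for the two quotients, with an integration of $v_j'-v_{j'}'$ from infinity, give (7). ∎

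**Lemma 2.3.** *For small $\delta>0$ and large $y_0$ there is a holomorphic map $\phi$ from a neighbourhood of $Y=\{|\arg(y-y_0)|\le5\pi/6\}$ into $W_0$ such that*
$$v_0(\phi(y))=y,\qquad F(\phi(y))=\phi(y+1),\qquad \phi(y)=y+o(|y|).$$
*The set $P=\phi(\{|\arg(y-y_0)|<\delta\})$ can be regarded as a subset of $\Delta$, and $f(P)\subset P$. Every compact subset of $\Delta$ is mapped into $P$ by some iterate of $f$.*

*Proof.* For $y$ near $Y$, the disc $|w-y|\le|y|/10$ lies in $W_0$, since $\sin(\pi/24)>1/10$. By (4), $w\mapsto y+w-v_0(w)$ is a contraction of this disc. Let $\phi(y)$ be its fixed point. The three relations follow from (4) and uniqueness of the fixed point. For the same reasons $P$ contains all large $w$ with $|\arg w|<\delta/2$. It lies in a narrow sector, which for small $\delta$ corresponds to a subset of $\Delta$.

By Koebe's theorem the hyperbolic metric of $\Delta$ is at least $|dx|/(2|x|)$. Suppose that the orbit of $x'$ enters $P$, so that its $w$-coordinate is $n+o(n)$. Let $x$ be within hyperbolic distance $\delta/(8p)$ of $x'$. By the Schwarz–Pick lemma, $|\log(f^nx/f^nx')|\le\delta/(4p)$ for all $n$, so the orbit of $x$ enters $P$ too. Since $\Delta$ is connected, every orbit enters $P$. The last claim follows by compactness. ∎

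We fix $\delta<\pi/6$, and an integer $n_0$ with $f^{n_0}(\operatorname{Cl}V')\subset P$.

### 2.2. The induced operator and its determinant.

Suppose that $A:\mathcal H\to H^\infty(V')$ has norm at most $M$. Expand $A\psi$ in powers of $\chi$. Cauchy's estimates show that $A$, as an operator on $\mathcal H$, has singular values at most $CM(r_1/r_2)^n$. It is thus of trace class, and
$$\log|\det(1-A)|\le\sum_{n\ge0}\log\big(1+CM(r_1/r_2)^n\big)\le C(1+\log^+M)^2.\tag{8}$$

For a function $h$ of $w$, put $\tilde h=(h/E_0)\circ\phi$. By Lemma 2.1,
$$\mathcal M_0^nh(\phi(y))=E_0(\phi(y))\,\tilde h(y+n).\tag{9}$$
Define the induced operator $T(z)=\sum_{n\ge0}z^{n+1}\mathcal M_0^n\mathcal M_1$. With $H=\mathcal M_1\psi$, formula (9) gives, for $x\in V'$,
$$T(z)\psi(x)=\sum_{n=0}^{n_0}z^{n+1}\mathcal M_0^nH(x)+z^{n_0+1}e(x)\sum_{n\ge1}z^n\tilde H(y(x)+n).\tag{10}$$
Here $e=\mathcal M_0^{n_0}E_0$ and $y=v_0\circ f^{n_0}$ are bounded on $V'$. On $Y$ we have $|\tilde H(y)|\le C\|\psi\|\,|y|^{|\kappa|}$. So $T(z):\mathcal H\to H^\infty(V')$ is holomorphic for $|z|<1$.

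**Lemma 2.4.** *For small $z$ we have $d(1/z)=\det(1-T(z))$.*

*Proof.* Expand $T(z)^k$ into weighted composition operators. They correspond to the words with exactly $k$ non-zero letters whose first letter is non-zero, and a word of length $m$ carries the factor $z^m$. The expansion converges in trace norm. The trace of each operator is $g_{\bar\omega}/(1-f'_{\bar\omega}(x_{\bar\omega}))$ [Rue, BJ].

This expression is invariant under cyclic permutations of the word. Let $d_{m,k}$ be the contribution to $d_m$ of all words with $k$ non-zero letters. Those with non-zero first letter then contribute $(k/m)d_{m,k}$. Therefore $\sum_k\frac1k\operatorname{tr}T(z)^k=\sum_m\frac1m z^md_m$. ∎

**Lemma 2.5.** *$T$ extends holomorphically to $\mathbb C-[1,\infty)$. As a function of $\tau=\log(-z)$, it continues from the strip $|\operatorname{Im}\tau|<\pi$ to a neighbourhood of the sector $|\arg\tau|\le\pi/3$. In this sector $\log|d|\le C(1+|\tau|)^2$.*

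*Proof.* Let $\tilde h$ be holomorphic and of polynomial growth in $\operatorname{Re}y>y_0$. For $-1<z<0$, summing residues gives Lindelöf's formula
$$\sum_{n\ge1}z^n\tilde h(y+n)=\frac i2\int_{1/2-i\infty}^{1/2+i\infty}\frac{e^{\tau\xi}\,\tilde h(y+\xi)}{\sin\pi\xi}\,d\xi .\tag{11}$$
The right side is holomorphic for $|\operatorname{Im}\tau|<\pi$. Together with the power series, this proves the first claim.

For $\tilde h=\tilde H$ and $y=y(x)$ we may also integrate over the lines $\xi=\frac12+ie^{-i\theta}s$, $s\in\mathbb R$, with $|\theta|\le\pi/3$, since $y+\xi$ stays in $Y$. On such a line
$$|e^{\tau\xi}/\sin\pi\xi|\le C\exp\big(\tfrac12\operatorname{Re}\tau-s\operatorname{Im}(\tau e^{-i\theta})-\pi|s|\cos\theta\big).$$
The integral is thus holomorphic in the strip $|\operatorname{Im}(\tau e^{-i\theta})|<\pi\cos\theta$. By Cauchy's theorem all these integrals agree for $|\tau|<\pi/2$. As the strips are convex, they define a single function on their union.

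Choosing $\theta=\arg\tau$ shows that $T:\mathcal H\to H^\infty(V')$ has norm at most $Ce^{C|\tau|}$ in the sector. Now apply (8). ∎

### 2.3. The essential spectrum.

Put $U=P\cup\bigcup_{n\ge0}f^n(V)\subset\Delta$ and $\Pi=\phi(\{\operatorname{Re}y>y_0\})\subset\mathbb L$. An element of $X$ is a pair of bounded holomorphic functions, on $U$ and on $\Pi$, which agree on $P$. We give $X$ the supremum norm. Both sets are forward invariant, and $U-P$ is relatively compact in $\Delta$. Hence $\mathcal M_0$ is bounded on $X$. The essential spectrum of an operator $A$ means the set of $\lambda$ for which $\lambda-A$ is not Fredholm.

**Lemma 2.6.** *The spectrum and the essential spectrum of $\mathcal M_0$ on $X$ are both $[0,1]$.*

*Proof.* For $h\in X$, $\operatorname{Re}y>y_0$ and $\operatorname{Re}\xi\ge0$, estimate (4) gives
$$|E_0(\phi(y))\,\tilde h(y+\xi)|\le C\|h\|(1+|\xi|)^{|\kappa|}.$$
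By (9) and (11), the series $\sum z^n\mathcal M_0^nh$ converges for $|z|<1$ and continues to $\mathbb C-[1,\infty)$. The continuation is bounded on $\Pi$ by $C\|h\|$, locally uniformly in $z$. Splitting off the first terms as in (10) gives the same on $U$. By the identity theorem the continued operator inverts $1-z\mathcal M_0$. So the spectrum lies in $[0,1]$.

Extend $v_0$ and $E_0$ from $P$ to $\Delta$ by their functional equations. For $t>0$ and large $n$, the function $h_n=E_0e^{-tv_0}(1+v_0/n)^{-\kappa}$ is a non-zero element of $X$. Uniformly on $U$ and $\Pi$,
$$\mathcal M_0h_n=e^{-t}\Big(1+\frac1{n+v_0}\Big)^{-\kappa}h_n=e^{-t}(1+O(1/n))\,h_n .$$
Hence the spectrum is $[0,1]$. Each of its points is a non-isolated boundary point of the spectrum, and so belongs to the essential spectrum. ∎

*Remark.* This argument uses $\phi$ only on a half-plane. Theorem 1.1(a) therefore remains true if (iii) holds for just one $\theta>\pi/2p$, as in [Ru]. One replaces $7\pi/8$ by an angle between $\pi/2$ and $\min(\pi,p\theta)$, the sector $Y$ by a half-plane, and $1/10$ by a smaller number.

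### 2.4. Crossing the cut repeatedly.

Define functionals $\ell_j(\gamma)\in\mathcal H^*$ by
$$\ell_j(\gamma)\psi=\int_{w_j}^{\infty}e^{-\gamma v_j(w)}\rho_j(w)\,\mathcal M_1\psi(w)\,dw .\tag{12}$$
The path follows the circle $|w|=3R_j$ to an argument $\theta$ with $|\theta-j\pi|\le\pi/2$ and $\operatorname{Re}(\gamma e^{i\theta})>0$, and then goes radially to infinity. Since $v_j(w)=w+o(|w|)$, the integral converges and does not depend on $\theta$. Thus $\ell_j$ is holomorphic in $\mathbb C-(-\infty,0]$ for even $j$, and in $\mathbb C-[0,\infty)$ for odd $j$.

The next lemma shows that $\ell_0$ carries all the singularities of $T$.

**Lemma 2.7.** *Let $N\ge1$. For $\operatorname{Re}\gamma>0$ and $|\operatorname{Im}\gamma|<2\pi N$,*
$$T(e^{-\gamma})=T_N(\gamma)+\sum_{|k|<N}e_k(\gamma)\otimes\ell_0(\gamma-2\pi ik).\tag{13}$$
*The $e_k$ are entire functions with values in $\mathcal H$. The function $T_N$ is holomorphic in the whole strip $|\operatorname{Im}\gamma|<2\pi N$, with values in the trace class.*

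*Proof.* Let $\gamma>0$, $y=y(x)$ and $\Phi(\xi)=e^{-\gamma\xi}\tilde H(y+\xi)$. We use the Abel–Plana formula in the form
$$\sum_{n\ge1}\Phi(n)=\sum_{|k|<N}\int_{1/2}^\infty\Phi(\xi)e^{2\pi ik\xi}d\xi+\sum_\pm\int_{1/2}^{1/2\pm i\infty}\frac{\Phi(\xi)e^{\pm2\pi iN\xi}}{1-e^{\pm2\pi i\xi}}\,d\xi .$$
To obtain it, integrate $\Phi(\xi)/(e^{2\pi i\xi}-1)$ over the two rays $\arg(\xi-\frac12)=\pm\pi/4$. On each ray expand the kernel as a finite geometric sum plus a remainder. Then turn the rays to the real axis for the terms of the sum, and to the vertical for the remainders.

The last two integrals are holomorphic for $|\operatorname{Im}\gamma|<2\pi N$. In the $k$-th of the other integrals put $\gamma'=\gamma-2\pi ik$ and substitute $y+\xi=v_0(w)$. It becomes
$$e^{\gamma'y}\Big(\ell_0(\gamma')\psi-\int_{w_0}^{\phi(y+1/2)}e^{-\gamma'v_0}\rho_0H\,dw\Big),$$
where the finite integral is entire in $\gamma$. The estimates are uniform for $x\in V'$ and $\|\psi\|\le1$. Inserting this in (10) gives (13), with
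$$e_k(\gamma)(x)=e(x)\exp\big((\gamma-2\pi ik)y(x)-(n_0+1)\gamma\big).\qquad∎$$

**Lemma 2.8.** *Let $j'=j\pm1$, let $\sigma$ and $c_k$ be as in Lemma 2.2, and let $N\ge1$. For $\sigma\operatorname{Im}\gamma<0$,*
$$\ell_j(\gamma)=\sum_{k=0}^{N-1}c_k(\gamma)\,\ell_{j'}(\gamma-2\pi i\sigma k)+r(\gamma),\tag{14}$$
*where $r$ is holomorphic in the half-plane $\sigma\operatorname{Im}\gamma<2\pi N$.*

*Proof.* All the integrals in (14) can be taken along the common ray. The parts before $w_*$ are entire in $\gamma$. The rest of $r(\gamma)\psi$ is the integral over the ray of
$$e^{-\gamma v_{j'}}\rho_{j'}\Big(\Phi_\gamma-\sum_{k<N}c_k(\gamma)e^{2\pi i\sigma kv_{j'}}\Big)\mathcal M_1\psi .$$
By (6) this is at most $C\|\psi\|\exp((\sigma\operatorname{Im}\gamma-2\pi N+o(1))s)$, locally uniformly in $\gamma$. ∎

**Lemma 2.9.** *Each $\ell_0(\gamma-2\pi ik)$ continues along every path in $\mathbb C-2\pi i\mathbb Z$ which starts in $\operatorname{Re}\gamma>0$. Suppose that the path lies in $|\operatorname{Im}\gamma|<2\pi N$ and ends off the lines $\operatorname{Im}\gamma\in2\pi\mathbb Z$. Then the result is a finite sum*
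$$r(\gamma)+\sum_{j,n}a_{j,n}(\gamma)\,\ell_j(\gamma-2\pi in),\tag{15}$$
*with $a_{j,n}$ entire and $r$ holomorphic in $|\operatorname{Im}\gamma|<2\pi N$.*

*Proof.* The lines $\operatorname{Im}\gamma\in2\pi\mathbb Z$ divide $|\operatorname{Im}\gamma|<2\pi N$ into open strips, and (15) is holomorphic in each. Call a *passage* the union of two adjacent strips with one of the two open half-lines $2\pi in\pm(0,\infty)$ between them. A point of such a half-line belongs to exactly one passage. Hence a path can be cut, at points inside the strips, into finitely many pieces, each of which lies in a passage.

It suffices to show that a function (15) on one strip extends to any adjoining passage, and again has the form (15) on the other strip. Only the terms $\ell_j(\gamma-2\pi in)$ whose cut is the half-line in the passage need attention.

On the given strip, $\sigma\operatorname{Im}(\gamma-2\pi in)<0$ for one sign $\sigma$. Apply (14) with the corresponding neighbour $j'$, taking so many terms that the remainder is holomorphic in $|\operatorname{Im}\gamma|<2\pi N$. Since $j'$ and $j$ have different parity, the new term with $k=0$ has its cut on the opposite half-line. The terms with $k\ge1$ have their cuts on other lines. So all the new terms are holomorphic in the passage. ∎

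### 2.5. The end point $\lambda=1$.

By (14) with $N=1$, the difference $r_m=\ell_m-\ell_{m+1}$ extends from a half-disc to the disc $|\gamma|<2\pi$. Thus $\ell_0$ continues to a function $\ell$ on $\{\gamma\in\mathbb L:|\gamma|<2\pi\}$. For $|\arg\gamma+j\pi|<\pi$ it is given by
$$\ell=\ell_j+\sum_{m=0}^{j-1}r_m\quad(j\ge0),\qquad \ell=\ell_j-\sum_{m=j}^{-1}r_m\quad(j<0).\tag{16}$$
In the rest of this subsection we assume (iv) and (v).

**Lemma 2.10.** *On some standard domain,*
$$\|\ell(\gamma)\|\le|\gamma|^{-C}(1+|\gamma^\kappa|),\qquad\|\ell(e^{2\pi i}\gamma)-\ell(\gamma)\|\le|\gamma|^{-C}|\gamma^\kappa| .$$

*Proof.* Choose $j$ with $|\arg\gamma+j\pi|\le\pi/2$. On a small enough standard domain, $(1+|j|)R_j\le1/|\gamma|$. Let $|m|\le|j|+3$, so that $R_m\le CR_j$.

Consider the circular arcs in (12) and the segments joining them to the points $w_*$. They have length $O(R_m)$. By (4) and (7), induction from $v_0(w_0)=w_0$ gives $|v_m|\le C(1+|m|)R_m$ on them. Hence $|\gamma v_m|\le C$ there. On all of $W_m$ we have
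$$|\rho_m(w)|\le Ce^{\pi m\operatorname{Im}\kappa}|w|^{|\kappa|}.$$

The functional $r_m$ consists of integrals over these finite pieces and of the integral of $e^{-\gamma v_{m+1}}\rho_{m+1}(\Phi_\gamma-1)\mathcal M_1\psi$ over the common ray. On the ray, $|e^{-\gamma v_{m+1}}(\Phi_\gamma-1)|\le Ce^{1.1s-5s}$ by (7). Therefore
$$\|r_m(\gamma)\|\le Ce^{\pi m\operatorname{Im}\kappa}R_j^{1+|\kappa|}\le e^{\pi m\operatorname{Im}\kappa}|\gamma|^{-C}.$$

For $\ell_j$ take $\theta=-\arg\gamma$ in (12). At distance $s$ along the radial part, $|e^{-\gamma v_j}|\le Ce^{-0.9|\gamma|s}$. So $\|\ell_j(\gamma)\|\le e^{\pi j\operatorname{Im}\kappa}|\gamma|^{-C}$, and the same holds for $\ell_{j-2}$.

Finally, $|\gamma^\kappa|$ is comparable to $|\gamma|^{\operatorname{Re}\kappa}e^{\pi j\operatorname{Im}\kappa}$. The first bound now follows from (16). The second follows from
$$\ell(e^{2\pi i}\gamma)-\ell(\gamma)=(\ell_{j-2}-\ell_j-r_{j-2}-r_{j-1})(\gamma).\qquad∎$$

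**Lemma 2.11.** *Let $\psi(\gamma)\in\mathcal H$ be holomorphic at $\gamma=0$. Along the positive axis, $\ell(\gamma)\psi(\gamma)$ has an expansion with exponents in $\{0,1,2,\dots\}\cup(\kappa-1+\Lambda)$.*

*Proof.* By Taylor's formula and Lemma 2.10 we may take $\psi$ constant.

Let $\mathcal D$ be the algebra of functions which are holomorphic for large $w$ in some sector around the positive axis and have there an expansion $\sum_{\alpha\in\Lambda}w^{-\alpha}P_\alpha(\log w)$. Let $\mathcal D_+$ be the ideal on which $P_0=0$. Both are stable under $w\,d/dw$, and elements of $\mathcal D_+$ may be substituted into convergent power series. By (v) and (3), $F-w-1\in\mathcal D_+$, and both functions $\eta$ in Lemma 2.1 lie in $w^{-1}\mathcal D_+$.

For $u=w^{-\alpha}P(\log w)$ we have
$$u-u\circ F\in w^{-1-\alpha}\big((\alpha P-P')(\log w)+\mathcal D_+\big).$$
For $\alpha>0$, the map $P\mapsto\alpha P-P'$ is a bijection of the polynomials. Solving term by term, we find for every $A$ a finite sum $u_A\in\mathcal D_+$ with $\eta-(u_A-u_A\circ F)=O(|w|^{-1-A})$. Narrow sectors are forward invariant near infinity. Summing along orbits thus shows that the function (5), for $j=0$, equals $u_A+O(|w|^{-A})$. Consequently
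$$\rho_0\,\mathcal M_1\psi\in w^{-\kappa}\mathcal D,\qquad v_0-w\in w\,\mathcal D_+ .$$

For real $w\ge w_0$ we have $|v_0-w|\le\min(w/10,\,Cw^{1-\epsilon})$. Expanding $e^{-\gamma(v_0-w)}$ in (12) gives, for every $M$,
$$\ell(\gamma)\psi=\sum_{k<M}\frac{(-\gamma)^k}{k!}\int_{w_0}^\infty e^{-\gamma w}(v_0-w)^k\rho_0\,\mathcal M_1\psi\,dw+O(\gamma^{M\epsilon-|\kappa|-1}).$$
In the $k$-th integral, the factor multiplying $e^{-\gamma w}$ lies in $w^{k-\kappa}\mathcal D$. For any integer $A\ge0$ it is a finite combination of terms $w^{s-1}\log^nw$, with $s=k+1-\kappa-\alpha$, plus a remainder $O(w^{-A-2})$. The remainder contributes a function of class $C^A$ on $\gamma\ge0$. For the other terms we use
$$\int_{w_0}^\infty e^{-\gamma w}w^{s-1}dw=\Gamma(s)\gamma^{-s}-\sum_{l\ge0}\frac{(-\gamma)^lw_0^{s+l}}{l!\,(s+l)} .$$
The left side is entire in $s$, so the poles on the right cancel. Differentiating $n$ times in $s$ gives $\gamma^{-s}$ times a polynomial in $\log\gamma$, plus an entire function of $\gamma$. Since $\gamma^k\gamma^{-s}=\gamma^{\kappa-1+\alpha}$, the lemma follows. ∎

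The next lemma is a form of the Phragmén–Lindelöf principle. Its second part is the one used in [Il].

**Lemma 2.12.** *Let $\Phi$ be holomorphic on a standard domain.*

*(a) Suppose that near $0$, in each sector, $\Phi$ is bounded by a power of $|\gamma|$. Then an expansion of $\Phi$ along the positive axis is valid uniformly in each sector.*

*(b) Suppose that $|\Phi|\le C|\gamma|^{-C}$ on the whole domain, and that $\Phi=O(\gamma^A)$ on the positive axis for every $A$. Then $\Phi=0$.*

*Proof.* Put $u=-\log\gamma$.

(a) Fix $\theta$. The remainder of order $A$ is $O(\gamma^A)$ on the axis. For $|\arg\gamma|\le2\theta$ it is $O(|\gamma|^{-C})$, with $C$ independent of $A$. Multiply it by $\exp(Au\pm i(A+C)u^2/(4\theta))$. The product is bounded on the boundary of the half-strip $0\le\pm\operatorname{Im}u\le2\theta$ and grows at most exponentially, so it is bounded. Hence the remainder is $O(|\gamma|^{(A-C)/2})$ for $|\arg\gamma|\le\theta$. As $A$ is arbitrary, this proves (a).

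(b) Multiplying by $\gamma^C$, we may assume $|\Phi|\le C$. For large $c'$, the substitution $u=\xi+c'\sqrt{1+\xi}$ maps the half-plane $\operatorname{Re}\xi\ge0$ into the domain. Indeed, $\operatorname{Re}u\ge c'|1+\xi|^{1/2}/\sqrt2$ and $|\operatorname{Im}u|\le(1+c')|1+\xi|$.

The function $e^{A\xi}\Phi$ has exponential type and is bounded on the positive and imaginary axes. It is therefore bounded in both quadrants, and then bounded by $C$ in the half-plane. Letting $A\to\infty$ gives $\Phi=0$. ∎

### 2.6. Proof of the Theorems and Corollaries.

*Theorem 1.1(a).* On $X$, the operator $\mathcal M_1$ is the restriction $\iota:X\to\mathcal H$ followed by $\mathcal M_1:\mathcal H\to X$. The second map sends the basis $(\chi/r_1)^n$ to vectors of exponentially decreasing norm, because $K\subset V$. So $\mathcal M_1$ is nuclear of order zero. By Lemma 2.6, the essential spectrum of $\mathcal M$ is $[0,1]$.

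We use [Ru, Lemma 2.8]. It states that if $A$ is bounded with connected resolvent set and $B$ is nuclear of order zero, then the spectrum of $A+B$ in that set consists of eigenvalues of finite multiplicity, and these coincide with the zeros of $\det(1-B(\lambda-A)^{-1})$, multiplicities included.

Take $A=\mathcal M_0$ and $B=\mathcal M_1\iota$. The operator $B(\lambda-A)^{-1}$ has the same non-zero eigenvalues, with multiplicity, as $\iota(\lambda-\mathcal M_0)^{-1}\mathcal M_1=T(1/\lambda)$. By Lemmas 2.4 and 2.5 its determinant is $d(\lambda)$.

*Theorem 1.1(b).* A path in $\mathbb C-\{0,1\}$ which starts near $\infty$ lifts under $\lambda=e^\gamma$ to a path in $\mathbb C-2\pi i\mathbb Z$. The lift lies in some strip $|\operatorname{Im}\gamma|<2\pi N$. By Lemmas 2.7 and 2.9, $T(e^{-\gamma})$ continues along it with values in the trace class. Hence so does $\det(1-T)=d$.

*Theorem 1.1(c).* Put $L=\log(1/r)$. We must count the zeros with $|\operatorname{Im}\tau|\le\pi$ and $\log2\le\operatorname{Re}\tau\le L$. By (b), finitely many of them have $\operatorname{Re}\tau\le\pi$. The others satisfy $|\arg\tau|\le\pi/4$ and $|\tau|\le2L$.

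By Lemma 2.5, $d$ is a holomorphic function $\Phi$ of $\xi=\tau^{3/2}$ in $\operatorname{Re}\xi\ge0$, $|\xi|\ge1$, and $\log|\Phi|\le C|\xi|^{4/3}$. Carleman's formula [T, §3.7] for its zeros $s_ke^{i\theta_k}$ gives
$$\sum_{1<s_k<R}\Big(\frac1{s_k}-\frac{s_k}{R^2}\Big)\cos\theta_k\le\frac CR\,R^{4/3}+C\int_1^Rs^{4/3}\,\frac{ds}{s^2}+C\le CR^{1/3}.$$
All terms are non-negative. A zero with $s_k\le R/2$ and $|\theta_k|\le3\pi/8$ contributes at least $1/(2R)$. So there are $O(R^{4/3})$ such zeros. Taking $R=2(2L)^{3/2}$ gives $O(L^2)$. ∎

*Theorem 1.2.* A branch at $1$ arises from a path ending near some point $2\pi in$, which we move to the origin. By (13) and (15), the continuation of $T$ is then a function $T_*(\gamma)$, holomorphic at $0$, plus finitely many terms $e(\gamma)\otimes\ell_j(\gamma)$ with $e$ holomorphic at $0$. By (16) we may replace each $\ell_j(\gamma)$ by some $\ell(e^{2\pi im}\gamma)$, after changing $T_*$.

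Since $1-T_*(0)$ is Fredholm of index zero, there is a finite-rank operator $Q$ such that $B(\gamma)=1-T_*(\gamma)+Q$ is invertible near $0$. We can thus write
$$1-T=B(\gamma)-\sum_k\psi_k(\gamma)\otimes l_k(\gamma).$$
The sum is finite, the $\psi_k$ are holomorphic at $0$, and each $l_k$ is either constant or of the form $\ell(e^{2\pi im}\gamma)$. Consequently
$$d=\det B(\gamma)\cdot\det\big(\delta_{kk'}-l_k(\gamma)B(\gamma)^{-1}\psi_{k'}(\gamma)\big)_{k,k'} .\tag{17}$$
By Lemmas 2.10, 2.11 and 2.12(a), every entry of this finite matrix has an expansion valid in all sectors. So does $d$.

If $\kappa$ is real, the exponents are real, and Lemma 2.10 gives $|d|\le C|\gamma|^{-C}$ on a standard domain. No branch vanishes identically, since $d(\infty)=1$. By Lemma 2.12(b) the expansion has a non-zero term. Its leading term gives (1), which proves (a).

For (b) we use (13) with $N=1$. Only one row in (17) then contains $\ell$. Expanding along that row gives
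$$d=h(\gamma)+\ell(\gamma)\psi(\gamma),$$
with $h$ and $\psi$ holomorphic at $0$. So the exponents lie in $\{0,1,2,\dots\}\cup(\kappa-1+\Lambda)$.

Suppose that the expansion vanishes. Then $d$ is $O(|\gamma|^A)$ for every $A$, in every sector. The same holds for its increment under one turn, which is $(\ell(e^{2\pi i}\gamma)-\ell(\gamma))\psi(\gamma)$. By the second bound in Lemma 2.10, Lemma 2.12(b) applies to $\gamma^{-\kappa}$ times this increment. The increment is therefore zero. Thus $d$ is single-valued near $\gamma=0$ and vanishes there to infinite order, which is impossible.

At most two exponents have the least real part. If there is only one, we get (1). If there are two, they are $n$ and $n+i\operatorname{Im}\kappa$, with $n+1-\operatorname{Re}\kappa\in\Lambda$. In the proof of Lemma 2.11, logarithms occur only with the exponents in $\kappa-1+\Lambda$. Hence
$$d=\gamma^n\big(c_0+\gamma^{i\operatorname{Im}\kappa}P(\log\gamma)+o(1)\big).$$
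In each sector $|\gamma^{i\operatorname{Im}\kappa}|$ is bounded above and below. We obtain (1) if $P$ is not constant, and (2) if it is. ∎

*Corollary 1.1.* The hypothesis excludes (2). By (1), applied for $|\arg\gamma|\le\pi$, there are no zeros near $1$ on the principal sheet. By Theorem 1.1(b) and compactness, only finitely many zeros have $|\lambda|\ge\frac12$. Theorem 1.1(c) now gives $n\le C(1+\log^2|\lambda_n|)$, which is the stated bound.

On Rugh's space, an eigenvalue $\lambda\neq0,1$ is a zero of $d$ on the principal sheet, of order at least its multiplicity. This is [Ru, Theorem 1.1(c)] off the cut and [Ru, Lemma 2.12] on the cut. The same count therefore applies. ∎

*Corollary 1.2.* The function $z(q)$ is the modular lambda function expressed in the nome. It makes $0<|q|<1$ the covering of $\mathbb C-\{0,1\}$ whose group is generated by a small loop around $z=0$. The germ $d(1/z)$ is holomorphic at $z=0$, so this loop leaves it unchanged. By Theorem 1.1(b) and the monodromy theorem, it lifts to a holomorphic function on the punctured disc, and the singularity at $q=0$ is removable. Every path lifts, so all sheets are represented. The claim about the coefficients follows from $z(0)=0$. ∎

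*Corollary 1.3.* Let $\hat d$ be the determinant for the weights $g_\omega f_\omega'$. The constant $b$ for these weights is $b+a(1+p)$, which is real when $b$ is. We have $\zeta_m=1+d_m-\hat d_m$, and so
$$\zeta(z)=\frac{\hat d(1/z)}{(1-z)\,d(1/z)} .$$
Apply Theorems 1.1(b) and 1.2(a) to $d$ and $\hat d$. ∎
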